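# Arity hierarchies beyond the arity of the signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a fixed signature of maximal arity $r$, the arity hierarchies of dependence logic, independence logic and existential second-order logic (ESO) are known to be strict only up to level $r$. We pass this level for fragments that still capture NP on ordered models. Level $r+1$ is strictly stronger than level $r$ for universal dependence logic, for strict NP, and for ESO in which the arity bound also applies to negated subformulas. Level $r$ of universal independence logic does not capture NP. On graphs, binary ESO fails to capture NP with every first-order prefix class that contains neither $\forall^*\exists$ nor $\forall\forall\exists\forall^*$. All results are unconditional. They rest on a lower bound which says, in particular, that some NP language has no polynomial-time uniform CNF encoding of bounded width with $N^{1+o(1)}$ variables.

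## 1 Introduction

Dependence logic [25], independence logic [16] and inclusion logic [13] add to first-order logic the atoms
$$=\!(\vec z,y),\qquad \vec b\perp_{\vec a}\vec c,\qquad \vec a\subseteq\vec b,$$
which are evaluated on sets of assignments. The arity of these atoms corresponds to the arity of second-order quantification. Durand and Kontinen [6] and Galliani, Hannula and Kontinen [14] proved, respectively, the two equalities
$$\mathcal D(k\text{-dep})=\mathrm{ESO}_f(k\text{-ary})=\mathrm{FO}(\perp_{\rm c})(k\text{-ind}),$$
where $\mathrm{ESO}_f(k\text{-ary})$ quantifies functions and relations of arity at most $k$. Rönnholm [23] obtained a similar correspondence for exclusion atoms.

By Ajtai's theorem [1], level $k$ cannot express that a $(k+1)$-ary relation has even size. The hierarchies are therefore strict if the signature grows with $k$. For a fixed signature of maximal arity $r$, this separates the levels up to $r$ and no further. What happens above $r$ is an old problem of Fagin [10, 11], and it is not known whether any NP property of graphs lies outside binary ESO. The difficulty is that the guessed relations are then as large as the input, and can also supply an order and arithmetic.

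The existing lower bounds avoid this situation in one of three ways.

- They keep the guess shorter than the input. This is the case in [1], for the subclasses of binary ESO that quantify unary functions or linear orders [7], and in the width bounds for CNF encodings of parity [8].
- They bound the number of universal quantifiers. The fragment then lies in a fixed level of nondeterministic time, and the time hierarchy theorem applies [17, 6].
- They use symmetries of unordered models, as in Hannula's arity hierarchy for inclusion logic on graphs [18].

We prove lower bounds with none of these restrictions, for the following fragments. The logics $\mathcal D_\forall(k)$ and $\mathcal I_\forall(k)$ consist of the universal sentences with atoms of arity at most $k$. The first allows dependence atoms and the second allows all three kinds. The logic $\mathrm{SNP}(k)$ is strict NP with at most $k$-ary relations. Its extension $\mathrm{ESO}_\neg(k)$ allows any number of quantifiers and alternations, provided that negated subformulas have at most $k$ free variables. Each of the four families captures NP on ordered models when $k$ is unbounded.

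For every signature of maximal arity $r$, we show the following on ordered models.

1. Some NP property is definable neither in $\mathcal I_\forall(r)$ nor in $\mathrm{ESO}_\neg(r)$, even with built-in arithmetic.
2. $\mathcal D_\forall(r)<\mathcal D_\forall(r+1)$, $\ \mathrm{SNP}(r)<\mathrm{SNP}(r+1)$, and $\mathrm{ESO}_\neg(r)<\mathrm{ESO}_\neg(r+1)$.

For graphs we also settle Fagin's question for all first-order prefix classes except those containing $\forall^*\exists$ or $\forall\forall\exists\forall^*$. We do not settle it for unrestricted first-order parts.

The proofs rest on a lower bound for verifiers with short witnesses (Theorem 8). The closest earlier results are those of Santhanam and Williams [24] and Fortnow and Santhanam [12] against uniform circuits of a *fixed* polynomial size. Our formulas have *arbitrary* polynomial size, so a diagonalizing machine has no time to evaluate them. We show that if every NP language had such formulas, they could nevertheless be evaluated in fixed polynomial time with sublinear advice. The diagonalization of [12] can then be adapted.

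The speed-up combines a variant of the sparsification lemma of Impagliazzo, Paturi and Zane [20] with expander walks [2] and self-correction of polynomials [3]. Sparsification and polynomials are also combined in the depth-three circuit lower bounds of [20, 22], which again concern guesses shorter than the input.

Section 2 defines the fragments and brings them into a common form. Section 3 proves the lower bound for verifiers. Section 4.1 derives the arity separations, and Section 4.2 treats prefix classes.

## 2 Preliminaries

Signatures are finite and relational. The *arity* of a signature is the largest arity of its symbols, and is assumed to be at least $1$. An *ordered model* has domain $\{0,\dots,n-1\}$ with $n\ge2$. It carries a built-in successor relation and unary predicates $\min$ and $\max$, which do not count towards the arity.

A *numerical predicate* is a further built-in relation, of any arity, that is decidable from $n$ and its arguments in time polynomial in $\log n$. Examples are $<$, $+$ and $\times$. Logics are compared by the classes of ordered models that their sentences define.

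### 2.1 Team semantics

A *team* is a set of assignments with a common domain. We use lax semantics and assume negation normal form. A team $X$ satisfies

- a first-order literal, if every $s\in X$ satisfies it;
- $\chi\wedge\xi$, if it satisfies both conjuncts;
- $\chi\vee\xi$, if it is the union of a team satisfying $\chi$ and a team satisfying $\xi$;
- $=\!(\vec z,y)$, if assignments of $X$ that agree on $\vec z$ agree on $y$;
- $\vec b\perp_{\vec a}\vec c$, if for all $s,s'\in X$ agreeing on $\vec a$, some $s''\in X$ agrees with $s$ on $\vec a\vec b$ and with $s'$ on $\vec c$;
- $\vec a\subseteq\vec b$, if $X(\vec a)\subseteq X(\vec b)$, where $X(\vec a)=\{s(\vec a):s\in X\}$.

A sentence $\forall\vec x\,\theta$ is true if the team of all assignments to $\vec x$ satisfies $\theta$. We measure arity as in [14]. The atom $=\!(\vec z,y)$ has arity $|\vec z|$, the atom $\vec a\subseteq\vec b$ has arity $|\vec a|$, and an independence atom with $k+1$ distinct variables has arity $k$.

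### 2.2 Fragments and a normal form

**Definition 1.** Below, $\theta$ is quantifier-free and the relations $\vec R$ have arity at most $k$.

1. $\mathcal I_\forall(k)$ consists of the sentences $\forall\vec x\,\theta$ whose dependence, independence and inclusion atoms have arity at most $k$.
2. $\mathcal D_\forall(k)$ consists of the sentences of $\mathcal I_\forall(k)$ without independence and inclusion atoms.
3. $\mathrm{SNP}(k)$ consists of the sentences $\exists\vec R\,\forall\vec x\,\theta$ with $\theta$ first-order.
4. $\mathrm{ESO}_\neg(k)$ consists of the sentences $\exists\vec R\,\phi$, where $\phi$ is built from first-order literals by $\wedge$, $\vee$, $\exists$, and negation of formulas with at most $k$ free variables.

The last restriction is modelled on the unary and guarded negation fragments [5, 4]. Since sentences may always be negated, $\mathrm{SNP}(k)\le\mathrm{ESO}_\neg(k)$. We use the following standard form of Fagin's theorem.

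**Theorem 2** ([21, 15]). *A class of ordered models is in NP if and only if it is definable in $\mathrm{SNP}(k)$ for some $k$.*

**Definition 3.** $\mathrm{NF}(k,K)$ consists of the sentences
$$\exists\vec R\,\exists\vec f\,(\forall\vec x\,\theta\wedge\psi_1\wedge\dots\wedge\psi_p)$$
that satisfy the following conditions.

- The relations $\vec R$ and the functions $\vec f$ have arity at most $k$.
- The first-order formula $\theta$ is quantifier-free and in negation normal form. Function symbols occur in it only in unnegated atoms $f(\vec z)=y$, where $\vec z$ and $y$ are variables.
- Each $\psi_i$ is a prenex first-order sentence with at most $K$ universal quantifiers.

The length of $\vec x$ is not bounded. We write $\mathrm{RO}(k)$ for the "read-once" sentences of this form, in which $p=0$ and each function symbol occurs once in $\theta$.

**Lemma 4.** $\mathrm{ESO}_\neg(k)\le\mathrm{NF}(k,k)$.

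*Proof.* For every subformula $\neg\chi(\vec u)$ of $\phi$ that is not a literal, quantify a new relation $S_\chi$ of arity $|\vec u|\le k$. For a subformula $\xi$, let $\xi^*$ result from replacing the outermost such negations in $\xi$ by their new atoms. Each $\xi^*$ is existential. Replace $\phi$ by the conjunction of $\phi^*$ and the axioms
$$\forall\vec u\,(\neg S_\chi(\vec u)\vee\neg\chi^*),\qquad \forall\vec u\,(S_\chi(\vec u)\vee\chi^*).$$
By induction, the axioms force $S_\chi$ to be the relation defined by $\neg\chi$. Those of the first kind combine into one universal sentence. All other conjuncts have at most $k$ universal quantifiers. ∎

The next translation adapts that of [14, Section 4.1] to universal sentences.

**Lemma 5.** $\mathcal I_\forall(k)\le\mathrm{NF}(k,k+1)$ *and* $\mathcal D_\forall(k)\le\mathrm{RO}(k)$.

*Proof.* Consider $\forall\vec x\,\theta$. As shown in [14], the atom $\vec b\perp_{\vec a}\vec c$ is equivalent to $\vec b_0\perp_{\vec a}\vec c_0\wedge\bigwedge_d =\!(\vec a,d)$. Here $\vec b_0$ lists the variables occurring only in $\vec b$, the tuple $\vec c_0$ lists those occurring only in $\vec c$, and $d$ ranges over the variables common to $\vec b$ and $\vec c$ but not in $\vec a$. An independence atom with an empty side is always true. So we may assume that in every independence atom the variables are distinct and both sides are nonempty. Then $|\vec a\vec b|,|\vec a\vec c|\le k$.

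For each occurrence $\alpha$ of a non-first-order atom, take fresh symbols and put
$$\alpha^\circ=\begin{cases}f(\vec z)=y&\text{if $\alpha$ is } =\!(\vec z,y),\\ S(\vec a\vec b)\wedge T(\vec a\vec c)&\text{if $\alpha$ is }\vec b\perp_{\vec a}\vec c,\\ R(\vec a)&\text{if $\alpha$ is }\vec a\subseteq\vec b.\end{cases}$$
Extend $\circ$ to all subformula occurrences by substitution. Let $\rho_\chi$ be the conjunction of $\xi^\circ$ over all occurrences $\xi$ that contain $\chi$, including $\chi$ itself. The translation quantifies the new symbols and asserts $\forall\vec x\,\theta^\circ$. For each independence or inclusion atom $\alpha$ it also asserts, respectively,
$$\forall\vec a\vec b\vec c\,\big(S(\vec a\vec b)\wedge T(\vec a\vec c)\to\exists\vec x'\rho_\alpha\big),\qquad \forall\vec u\,\big(R(\vec u)\to\exists\vec x\,(\rho_\alpha\wedge\vec b=\vec u)\big),\tag{1}$$
where $\vec x'$ lists the variables of $\vec x$ outside $\vec a\vec b\vec c$.

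Suppose the translation holds, and let $X_\chi$ be the team of all assignments satisfying $\rho_\chi$. Then $X_\theta$ is the full team. A conjunction has the same team as its conjuncts, and the team of a disjunction is the union of those of its disjuncts. By the definition of $\alpha^\circ$ and by (1), every atom holds in its team. Hence $\forall\vec x\,\theta$ is true.

Conversely, let teams $X_\chi$ witness its truth. Choose $f$ consistent with $X_\alpha$, and put $S=X_\alpha(\vec a\vec b)$, $T=X_\alpha(\vec a\vec c)$ and $R=X_\alpha(\vec b)$. By induction every assignment in $X_\chi$ satisfies $\chi^\circ$. Teams only shrink on passing to subformulas, so it also satisfies $\rho_\chi$. This gives $\forall\vec x\,\theta^\circ$ and (1).

If only dependence atoms occur, the translation is in $\mathrm{RO}(k)$. ∎

**Lemma 6.** *On ordered models, $\mathrm{SNP}(k)\le\mathrm{RO}(k)=\mathcal D_\forall(k)$.*

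*Proof.* It remains to translate a sentence $\exists\vec R\,\exists\vec f\,\forall\vec x\,\theta$ of $\mathrm{RO}(k)$. List the occurrences of quantified relations in $\theta$ as $R_1(\vec z_1),\dots,R_p(\vec z_p)$. Take fresh universal variables $\vec u_i,v_i$ and fresh existential functions $g_i$. Let $\theta'$ be $\theta$ with the $i$th occurrence replaced by $\max(v_i)$, and let
$$\chi=\Big(\bigwedge_i\vec u_i=\vec z_i\to\theta'\Big)\wedge\bigwedge_{R_i=R_j}(\vec u_i=\vec u_j\to v_i=v_j).$$
Drop $\exists\vec R$ and replace $\theta$ by
$$\bigvee_i g_i(\vec u_i)=v_i\ \vee\ \bigvee_i\big(\neg\min(v_i)\wedge\neg\max(v_i)\big)\ \vee\ \chi .$$
Because of the middle disjunct, we may assume that each $g_i$ has values in $\{0,n-1\}$. The new sentence then requires $\chi$ exactly when $v_i=n-1-g_i(\vec u_i)$ for all $i$. So it says that $g_i=g_j$ whenever $R_i=R_j$, and that $\forall\vec x\,\theta$ holds with $R_i=g_i^{-1}(0)$. It is thus equivalent to the old sentence.

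Only functions are now quantified, each with a single positive occurrence. Replacing every atom $f(\vec z)=y$ by $=\!(\vec z,y)$ reverses the translation of Lemma 5. ∎

## 3 A lower bound for short witnesses

A *hypergraph of rank $w$* is a family of sets, called edges, with at most $w$ elements each. A set *hits* a hypergraph if it meets every edge. For example, an assignment satisfies a CNF exactly when its set of true literals hits the set of clauses.

**Definition 7.** A *$K$-verifier* for $L\subseteq\{0,1\}^*$ consists of

- positive integers $c,w$ and a function $m(N)=N^{1+o(1)}$;
- hypergraphs $H_N$ of rank $w$ on $U_N=\{0,\dots,N^c-1\}$, computable from $1^N$ in polynomial time;
- a polynomial-time predicate $V(x,Y)$, with $Y\subseteq U_{|x|}$ given as a list, which is also accepted in nondeterministic time $O(\ell^K)$ on inputs of length $\ell$.

Call $Y$ a *witness* for $x$ if $Y$ hits $H_{|x|}$ and $V(x,Y)$ holds. For all sufficiently long $x$ we require that $x$ has a witness of size at most $m(|x|)$ if $x\in L$, and has no witness if $x\notin L$.

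The number $K$ bounds neither the size of $H_N$ nor the time needed to compute it. This section proves the following.

**Theorem 8.** *For every $K$, some language in NP has no $K$-verifier.*

Fix $K$. We call a nondeterministic machine *fast* if it runs in time $O(N^\kappa)$ for an exponent $\kappa$ that depends only on $K$. The constant factor may depend on all other parameters.

### 3.1 Sparsification

The first lemma follows the method of [20], including its increasing thresholds and its charging argument. The difference is that the bounds depend on the size of the witnesses, and only weakly on the size of the ground set.

A *sunflower* is a family of sets whose pairwise intersections all equal one set, the *core*. Removing the core from the members leaves the *petals*. Any family of more than $i!\,(s-1)^i$ sets of size $i$ contains a sunflower with $s$ members [9].

**Lemma 9.** *For every $w$ there is $C\ge1$ with the following property. Let $|U|=u\ge2$, let $t\ge2$ be an integer, and let $(Y_x)_{x\in X_0}$ be a nonempty finite family of subsets of $U$ of size at most $m$. Then there are $X\subseteq X_0$ and a hypergraph $\Psi$ of rank $w$ such that*

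1. *$|X|\ge\frac12u^{-Cm/t}|X_0|$ and $|\Psi|\le mt^C$;*
2. *$Y_x$ hits $\Psi$ for every $x\in X$;*
3. *every set of at most $w$ elements that meets all $Y_x$ with $x\in X$ contains an edge of $\Psi$.*

*Proof.* Put $\delta=\frac12(u+1)^{-w}$ and define
$$\Delta_1=1,\qquad s_j=t\prod_{i\le j}(1+\Delta_i),\qquad \Delta_{j+1}=(j+1)!\,s_j^{\,j}.$$
For $j\le w$ these numbers are at most $t^{O_w(1)}$.

We start with $X=X_0$ and shrink $X$. Among the subsets of $U$ of size at most $w$, call a set *forced* if it meets $Y_x$ for every $x$ in the current $X$. Call it *minimal* if it is forced and no proper subset is forced. As long as possible, perform the applicable step with the least number.

- **Step 0.** If some unforced set is disjoint from $Y_x$ for fewer than $\delta|X|$ indices $x\in X$, delete those indices.
- **Step $j$, for $1\le j<w$.** If there are $s_j$ pairwise disjoint unforced sets of size $j$, and $Y_x$ meets all of them for at least $\delta|X|$ indices $x\in X$, keep only those indices.

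The set $X$ stays nonempty, so the empty set is never forced. Forced sets stay forced, and every step forces a new set. Hence there are at most $(u+1)^w$ steps, and the applications of Step 0 together multiply $|X|$ by at least $1/2$. Let $\Psi$ consist of the minimal sets at the end. Conditions 2 and 3 hold.

For $1\le j\le w$, call a stage of the process *$j$-stable* if no step with a number below $j$ applies. The final stage is $j$-stable for every $j$.

*Claim 1. At a $j$-stable stage, each element lies in at most $\Delta_j$ minimal sets of size at most $j$.*

This is clear for $j=1$. Suppose it fails for some $j\ge2$ and some element $v$. Then for some $h\le j$, more than $(h-1)!\,s_{j-1}^{h-1}$ minimal sets of size $h$ contain $v$. Apply the sunflower lemma after removing $v$, and then put $v$ back. We obtain a sunflower of $s_{j-1}$ minimal sets with nonempty core, whose petals have a common size $i$ with $1\le i<j$.

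The core and the petals are unforced by minimality. Since Step 0 does not apply, $Y_x$ misses the core for at least $\delta|X|$ indices $x$. Each such $Y_x$ meets every petal. As $s_{j-1}\ge s_i$, Step $i$ applies. This contradiction proves the claim.

Every minimal set meets any fixed $Y_x$ with $x\in X$. So a $j$-stable stage has at most $m\Delta_j$ minimal sets of size at most $j$. In particular $|\Psi|\le m\Delta_w$.

Let $a_j$ count the sets of size at most $j$ that are minimal at some $j$-stable stage, and put $a_0=0$.

*Claim 2. $a_j\le a_{j-1}+\Delta_j(m+a_{j-1})$.*

The sets of size less than $j$ are counted by $a_{j-1}$, and at most $m\Delta_j$ sets are minimal at the end. Any remaining set $E$ is minimal at one $j$-stable stage but not at the next. It therefore has a nonempty proper subset $D$ that is unforced at the first of these stages and minimal at the second. This $D$ is counted by $a_{j-1}$. It determines the two stages, because forced sets stay forced. By Claim 1 it arises from at most $\Delta_j$ sets $E$. This proves the claim.

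Thus $m+a_j\le(1+\Delta_j)(m+a_{j-1})$, and so $a_j\le ms_j/t$.

Step $j$ is performed only at $j$-stable stages. At the next $j$-stable stage, each of its $s_j$ disjoint sets contains a minimal set that was unforced before the step. These minimal sets are all distinct, also across different applications of Step $j$. So Step $j$ is performed at most $a_j/s_j\le m/t$ times. Consequently $|X|\ge\frac12\delta^{wm/t}|X_0|$, and condition 1 holds for a suitable $C$. ∎

**Lemma 10.** *Let $L$ have a $K$-verifier and let $0<\eta\le1$. There are $\gamma>0$ and a fast machine with the following property. For all large $N$ and every nonempty $X_0\subseteq L\cap\{0,1\}^N$, there is advice of length at most $N^{1+\eta}$ with which the machine accepts at least $2^{-N^{1-\gamma}}|X_0|$ strings of $X_0$, and no string of length $N$ outside $L$.*

*Proof.* Choose a witness $Y_x$ of size at most $m(N)$ for each $x\in X_0$. Apply Lemma 9 with $t=\lceil N^{2\gamma}\rceil$, where $\gamma=\eta/(4C)$. The advice is $\Psi$, which takes at most $N^{1+\eta/2+o(1)}$ bits. The density of $X$ in $X_0$ is at least $2^{-N^{1-2\gamma+o(1)}}$.

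The machine guesses $Y\subseteq U_N$ with at most $N^2$ elements. It verifies that $Y$ hits $\Psi$ and that $V(x,Y)$ holds. It accepts every $x\in X$. By condition 3, every edge of $H_N$ contains an edge of $\Psi$, so any $Y$ that passes the test is a witness. ∎

### 3.2 Evaluating polynomials

Lemma 10 covers only a tiny fraction of the inputs. For polynomials of constant degree we can extend it to all inputs. We use the Margulis–Gabber–Galil expanders and the hitting property of random walks.

**Theorem 11** ([2]; [19, Theorems 3.6 and 8.2]). *For each $M$ there is an $8$-regular graph on $\mathbb Z_M^2$, given by fixed affine maps, whose nontrivial eigenvalues have absolute value at most $5\sqrt2$. In a regular graph whose normalized nontrivial eigenvalues have absolute value at most $\alpha$, a random walk of $n$ steps from a uniform vertex stays in a given set of density $\beta$ with probability at most $(\alpha+\beta)^n$.*

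**Lemma 12.** *Assume that every language in P has a $K$-verifier. Let $d$ be a constant. Let $p_N$ be an integer polynomial of degree at most $d$ in $n=n(N)$ variables, where $\sqrt N\le n\le N$ for large $N$. Let $b=b(N)=O(\log N)$ be positive and even. Suppose that $p_N$, $n$ and $b$ are computable from $1^N$ in polynomial time.*

*Then for every $0<\eta\le1$ there is a fast machine, with advice of length at most $n^{1+\eta}$, that evaluates $p_N$ modulo $2^b$ for all large $N$. That is, on every $z\in\mathbb Z_{2^b}^n$ it has an accepting run, and every accepting run outputs $p_N(z)\bmod2^b$.*

*Proof.* Let $A=\mathbb Z_{2^b}^n$ and $\delta=2^{-(d+1)}$. Identify $A$, as a set of bit strings, with $\mathbb Z_M^2$ for $M=2^{nb/2}$. A fixed power of the graph in Theorem 11 is a graph on $A$ of constant degree with $\alpha\le\delta/2$.

Let $G$ be the language of strings that list

- a sufficiently large number $N$, in binary;
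- a walk $z_0,\dots,z_n$ in this graph, given by $z_0$ and $n$ edge labels;
- the values $p_N(z_0),\dots,p_N(z_n)$ modulo $2^b$.

For fixed $N$, let $X_0$ be the set of these strings. There is one for each walk, and they have a common length $\ell$ with $n\le\ell=O(n\log N)$. Since $N\le\ell^2$, the language $G$ is in P.

Apply Lemma 10 to $G$ and $X_0$ with parameter $\eta/2$. For large $N$, its advice together with $N,n,b$ takes at most $n^{1+\eta}$ bits. As $\ell^{1-\gamma}=o(n)$, the fraction of walks accepted is at least
$$2^{-\ell^{1-\gamma}}>(1-\delta/2)^n .$$
Let $Z\subseteq A$ be the set of all vertices on accepted walks. By Theorem 11, the density of $Z$ exceeds $1-\delta$.

Now take any $z\in A$. For $h_1,\dots,h_{d+1}\in A$ and $S\subseteq\{1,\dots,d+1\}$, write $h_S=\sum_{i\in S}h_i$. Taking $d+1$ finite differences annihilates $p_N$, so
$$p_N(z)\equiv\sum_{S\ne\emptyset}(-1)^{|S|+1}p_N(z+h_S)\pmod{2^b}.\tag{2}$$
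If the $h_i$ are uniform and independent, each point on the right is uniform in $A$. By a union bound, some choice of the $h_i$ puts all $2^{d+1}-1$ points in $Z$.

The machine guesses the $h_i$. For each point on the right of (2), it guesses a string of the above format with first component $N$. It checks that the walk passes through the point, and runs the machine of Lemma 10 on the string. An accepted string belongs to $G$, so the value listed for the point is correct. The machine then outputs the sum (2).

This takes constantly many runs of a fast machine on strings of length at most $N^2$, and $O(n)$ additions of $O(nb)$-bit numbers. So the machine is fast. ∎

We next use polynomials in fewer than $N$ variables to test whether a set hits $H_N$.

**Proposition 13.** *Assume that every language in P has a $K$-verifier. If $L$ has a $K$-verifier, then for some $\gamma>0$ a fast machine with advice of length at most $N^{1-\gamma}$ accepts $L$ at all large input lengths $N$.*

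*Proof.* Take the verifier for $L$. For $Z\subseteq U_N$, let $\mu(Z)$ be the number of edges of $H_N$ disjoint from $Z$. Put
$$g=\lceil N^{1-1/(2w)}\rceil,\qquad q=\lceil N^{1/(4w)}\rceil,\qquad D=4wc.$$
Write each $u\in U_N$ with $D$ digits $u_1,\dots,u_D$ in base $q$. Take variables $v_{i,j,a}$ for $1\le i\le wg$, $1\le j\le D$ and $0\le a<q$, and define
$$p_N=\sum_{E\in H_N}\ \prod_{u\in E}\Big(1-\sum_{i=1}^{wg}\prod_{j=1}^Dv_{i,j,u_j}\Big).$$
This polynomial is computable in polynomial time. It has degree at most $wD$, and its number of variables is $n=wgDq=\Theta(N^{1-1/(4w)})$.

Given $Z$ with $|Z|\le wg$, set $v_{i,j,a}=1$ if $Z$ has an $i$th element and the $j$th digit of that element is $a$. Set all other variables to $0$. The inner sum is then $1$ for $u\in Z$ and $0$ otherwise, so $p_N$ takes the value $\mu(Z)$.

Apply Lemma 12 with $\eta=1/(4w)$ and the least positive even $b$ such that $2^b>|H_N|$. We obtain a fast machine that computes $\mu(Z)$ whenever $|Z|\le wg$. Its advice has length $O(N^{1-1/(16w^2)})$.

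To accept $L$, guess a set $Y$ as a union of $B=\lfloor N^{1/w}\rfloor$ disjoint blocks, each of size at most $g$. For large $N$ we have $Bg\ge m(N)$, so every $x\in L$ has a witness of this form. For $J\subseteq\{1,\dots,B\}$, let $Y_J$ be the union of the blocks indexed by $J$.

An edge meets at most $w$ blocks. Hence $J\mapsto\mu(Y_J)$ is a multilinear polynomial of degree at most $w$ in the indicator vector of $J$. Möbius inversion gives
$$\mu(Y)=\sum_{|I|\le w}\ \sum_{J\subseteq I}(-1)^{|I\setminus J|}\mu(Y_J).$$
There are $O(B^w)=O(N)$ terms, and in each of them $|Y_J|\le wg$. The machine computes this sum, checks that it is $0$, and verifies $V(x,Y)$. ∎

### 3.3 Diagonalization

The last step adapts the argument of Fortnow and Santhanam [12]. It tolerates advice of length $N^{1-\gamma}$ for arbitrarily small $\gamma>0$ because our witnesses have almost linear length.

*Proof of Theorem 8.* Suppose that every NP language has a $K$-verifier. By Proposition 13 there is a single integer $\kappa$ such that every NP language is accepted, at all large lengths $N$, in nondeterministic time $N^\kappa$ with advice of length at most $N^{1-\gamma}$. Here $\gamma>0$ depends on the language.

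A *program* is a nondeterministic machine together with an advice string. It *accepts* $u$ if it has an accepting run on $u$ of at most $|u|^\kappa$ steps. This is an NP relation between programs and strings.

A *seed* is a string $s$ that codes, with arbitrary padding, two programs $e_1,e_2$ and a number $\ell\le|s|^2$ in binary. For $|y|\le\ell$ put
$$\langle s,y\rangle=1^{|s|}\,0\,s\,y\,1\,0^{\ell-|y|}.$$
The length of this string does not depend on $y$. Define a language $Q$, containing only strings of the following forms:

- $0s\in Q$ iff $e_1$ accepts $\langle s,\varepsilon\rangle$, where $\varepsilon$ is the empty string;
- for $|y|<\ell$, $\ \langle s,y\rangle\in Q$ iff $e_1$ accepts both $\langle s,y0\rangle$ and $\langle s,y1\rangle$;
- for $|y|=\ell$, $\ \langle s,y\rangle\in Q$ iff $e_2$ accepts $\langle s,y\rangle$.

Then $Q\in\mathrm{NP}$. Fix a $K$-verifier for $Q$. Let $W$ consist of the strings $\langle s,y\rangle$ such that $y$ is not a padded code of a witness for $0s$. By Definition 7, $W\in\mathrm P$.

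Let $N$ be large. Choose $\ell=N^{1+o(1)}$ so that every subset of $U_N$ of size at most $m(N)$ has a padded code of length $\ell$. Choose programs $e_1$ and $e_2$ that agree with $Q$ and $W$, respectively, on all strings of length $2N+\ell$. For some fixed $\gamma>0$, their length is
$$O\big((2N+\ell)^{1-\gamma}\big)=o(N).$$
So some seed $s$ of length $N-1$ codes $e_1$, $e_2$ and $\ell$.

All strings $\langle s,y\rangle$ have length $2N+\ell$. By downward induction on $|y|$, we have $\langle s,y\rangle\in Q$ iff no extension of $y$ to length $\ell$ codes a witness for $0s$. Taking $y=\varepsilon$ gives
$$0s\in Q\iff\text{no string of length $\ell$ codes a witness for }0s\iff 0s\notin Q,$$
a contradiction. ∎

**Corollary 14.** *Some $L\in\mathrm{NP}$ has no polynomial-time uniform family of CNFs $\phi_N(x,y)$, of bounded width and with $N^{1+o(1)}$ variables, such that $x\in L\Leftrightarrow\exists y\,\phi_{|x|}(x,y)$.*

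*Proof.* Let $H_N$ be the set of clauses of $\phi_N$. Let $V(x,Y)$ say that $Y$ is a set of literals that contains the literals describing $x$ and no complementary pair. This is a $K$-verifier for an absolute constant $K$. ∎

Without uniformity, the corollary would imply that NP has no circuits of linear size.

## 4 The expressive power of fragments

### 4.1 Arity hierarchies

**Theorem 15.** *Let $\tau$ have arity $r$, and let $K$ be arbitrary. Some NP class of ordered $\tau$-models is not definable in $\mathrm{NF}(r,K)$, even with numerical predicates. If $\tau$ consists of one binary symbol, the class can be taken to be an isomorphism-closed class of undirected graphs, with membership independent of the order.*

*Proof.* We code each string $x$ of length $N$ by a model $\mathcal M_x$. Its size $n$ will depend only on $N$ and satisfy $n^r=O(N)$.

In general, take the least $n\ge2$ with $n^r>N$. Let one $r$-ary relation have the characteristic string $x10\cdots0$, and leave the other relations empty.

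For graphs, put $l=\lfloor\sqrt N\rfloor+2$ and read $x10\cdots0$ as the $l\times l$ matrix of a bipartite graph on vertices $d_1,\dots,d_{2l}$. Add a path $c_0,\dots,c_{2l}$, the edges $c_id_i$ for $i\ge1$, and a vertex adjacent to all the $c_i$. This last vertex is the only one of maximum degree, and $c_0$ is its only neighbour of degree $2$. So the isomorphism type of the graph determines $x$.

In either case, if $L\in\mathrm{NP}$, then the class of copies of the models $\mathcal M_x$ with $x\in L$ is in NP. Suppose that it is defined by
$$\exists\vec R\,\exists\vec f\,(\forall\vec x\,\theta\wedge\psi_1\wedge\dots\wedge\psi_p)\in\mathrm{NF}(r,K).$$
We construct a $K'$-verifier for $L$, where $K'$ depends only on $r$ and $K$. Theorem 8, applied to $K'$, then completes the proof.

A *fact* is a ground literal $R(\vec a)$ or $\neg R(\vec a)$, with $R$ in $\tau$ or $\vec R$, or a ground equation $f(\vec a)=b$. There are $O(n^{r+1})=O(N^2)$ facts, and we number them by elements of $U_N$ with $c=3$. The *diagram* of an expansion of $\mathcal M_x$ is the set of facts true in it. Every diagram has $O(n^r)=O(N)$ elements.

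Put $\theta$ into conjunctive normal form by distributivity, and instantiate $\vec x$ in all possible ways. Evaluate the literals that involve only built-in predicates or equality of variables. Discard the clauses that become true, and delete the false literals from the others. The remaining clauses are sets of facts, because function atoms occur only positively. They form a polynomial-time computable hypergraph $H_N$ of bounded rank. A diagram hits $H_N$ exactly when its expansion satisfies $\forall\vec x\,\theta$.

Let $V(x,Y)$ say that $Y$ is the diagram of an expansion of $\mathcal M_x$ that satisfies every $\psi_i$. This predicate is in P. A nondeterministic machine checks $\psi_i$ by running through the at most $n^K$ choices for its universal variables, guessing the existential ones as it goes. Each choice requires constantly many look-ups in $Y$ and evaluations of numerical predicates. The exponent of the running time therefore depends only on $r$ and $K$. ∎

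By Lemmas 4 and 5, the case $K=r+1$ gives the following.

**Corollary 16.** *Over any signature of arity $r$, some NP class is definable neither in $\mathcal I_\forall(r)$ nor in $\mathrm{ESO}_\neg(r)$, even with numerical predicates.*

By Theorem 2 and Lemma 6, this class is definable in $\mathcal D_\forall(k)$ for some $k$. The atom $=\!(\vec z,y)$ is equivalent to $y\perp_{\vec z}y$. Hence the arity hierarchy of universal independence logic does not collapse to level $r$.

For the other three families we can locate the separation at the very next level. We use padding, in the spirit of Fagin's argument for spectra [10].

Fix an $r$-ary symbol $E\in\tau$, and let $\sigma$ consist of one symbol $P$ of arity $r^2$. Let $\mathcal B$ be an ordered $\sigma$-model of size $b$, and let $j\ge r$. We define an ordered $\tau$-model $\mathcal B^j$ of size $b^j$, whose elements we write with $j$ digits in base $b$. The atom $E(u_1,\dots,u_r)$ holds iff $P$ holds of the tuple formed by the $r$ lowest digits of each $u_i$. All other relations of $\tau$ are empty.

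**Lemma 17.** *Let $\mathcal F$ be $\mathrm{SNP}$, $\mathrm{RO}$ or $\mathrm{ESO}_\neg$, and let $j\ge r$.*

1. *For every $\tau$-sentence $\Phi\in\mathcal F(k)$ there is a $\sigma$-sentence $\Theta\in\mathcal F(jk)$ such that $\mathcal B\models\Theta\Leftrightarrow\mathcal B^j\models\Phi$ for all $\mathcal B$.*
2. *If $k\ge2$, then for every $\sigma$-sentence $\Theta\in\mathcal F(jk)$ there is a $\tau$-sentence $\Phi\in\mathcal F(k)$ with the same equivalence.*

*Proof.* For the first claim, replace each variable by $j$ variables for its digits, and multiply the arities of the quantified symbols by $j$. Replace each function by $j$ functions, one for each digit of its value. Its atom becomes a conjunction in which each new function occurs once. Equality, the built-in relations and the relations of $\tau$ have quantifier-free definitions in terms of digits.

For the second claim, we first guess the digits. Quantify a unary relation $T$ and binary relations $D_1,\dots,D_j$, reading $D_i(u,a)$ as "the $i$th lowest digit of $u$ is $a$". Impose the following universal axioms.

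- Each $D_i$ is a partial function, and the element $0$ has digits $0,\dots,0$.
- Suppose $u$ has digits $a_1,\dots,a_j$, the index $i$ is least with $a_i\notin T$, and both $u$ and $a_i$ have successors. Then $u+1$ has digits $0,\dots,0,a_i+1,a_{i+1},\dots,a_j$.
- If $u$ has digits $a_1,\dots,a_j$, then $u$ is the maximum iff all $a_i$ belong to $T$.

The true digits and $T=\{b-1\}$ satisfy these axioms. Conversely, suppose the axioms hold. If $T$ were empty, every $u$ would have digits $u,0,\dots,0$, and the last axiom would fail at the maximum. So $T$ has a least element $t$. The first two axioms make the digits count in base $t+1$, and the third then gives $(t+1)^j=b^j$. Thus $t=b-1$ and the digits are correct.

In particular, $D_1(a,a)$ defines $\{0,\dots,b-1\}$. Relativize the first-order quantifiers of $\Theta$ to this set, and replace $\max$ by $T$. Represent each quantified symbol by a $k$-ary symbol, and represent $P$ by $E$. A literal $\lambda(\vec z)$ with such a symbol becomes
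$$\forall\vec u\,\big(\mathrm{dig}(\vec u,\vec z)\to\lambda'(\vec u)\big).\tag{3}$$
Here $\lambda'$ is the corresponding literal with the new symbol. The formula $\mathrm{dig}$ says that the digits of $\vec u$ are $\vec z$ in the designated positions and $0$ elsewhere. It is existential, with one quantified variable naming $0$.

For SNP and RO, move the new universal quantifiers to the front. Functions still occur once and positively. A function value outside $\{0,\dots,b-1\}$ satisfies no relevant equation, so by positivity it can be changed to $0$.

For $\mathrm{ESO}_\neg$, use the existential form of (3), which is equivalent because $\vec z$ determines a unique $\vec u$. Translate a negation $\neg\chi(\vec z)$ with $|\vec z|\le jk$ as
$$\exists\vec u\,\Big(\mathrm{dig}(\vec u,\vec z)\wedge\neg\exists\vec z\,\big(\mathrm{dig}(\vec u,\vec z)\wedge\chi'(\vec z)\big)\Big),$$
where $\chi'$ translates $\chi$ and $|\vec u|=k$. The negated formula has only $\vec u$ free. ∎

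**Theorem 18.** *Let $\tau$ be any signature of arity $r$. On ordered $\tau$-models,*
$$\mathcal D_\forall(r)<\mathcal D_\forall(r+1),\qquad \mathrm{SNP}(r)<\mathrm{SNP}(r+1),\qquad \mathrm{ESO}_\neg(r)<\mathrm{ESO}_\neg(r+1).$$

*Proof.* By Lemma 6 we may replace $\mathcal D_\forall$ by RO. Let $\mathcal F$ be one of the three families, and suppose $\mathcal F(r+1)\le\mathcal F(r)$ over $\tau$. Apply part 2 of Lemma 17 with $k=r+1$, then this assumption, and then part 1 with $k=r$. We obtain
$$\mathcal F(j(r+1))\le\mathcal F(jr)\quad\text{over }\sigma,\text{ for all }j\ge r.$$
For $j\ge r$ we have $(j+1)r\le j(r+1)$. By induction, every level of $\mathcal F$ over $\sigma$ is contained in $\mathcal F(r^2)$. By Theorem 2, this level captures NP on ordered $\sigma$-models. But $\mathcal F(r^2)\le\mathrm{NF}(r^2,r^2)$ and $\sigma$ has arity $r^2$, which contradicts Theorem 15. ∎

### 4.2 Prefix classes

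We now return to ordinary binary ESO on graphs. A *prefix class* is a set of words over $\{\forall,\exists\}$ that is closed under deleting letters.

**Theorem 19.** *Let $\mathcal Q$ be a prefix class with $\forall^*\exists\not\subseteq\mathcal Q$ and $\forall\forall\exists\forall^*\not\subseteq\mathcal Q$. Some NP property of undirected graphs is not definable by any sentence $\exists\vec R\,\phi$ in which the relations $\vec R$ are at most binary and the prenex first-order sentence $\phi$ has its prefix in $\mathcal Q$. This remains true with an order and numerical predicates.*

*Proof.* Choose $K\ge1$ such that neither $\forall^K\exists$ nor $\forall\forall\exists\forall^K$ belongs to $\mathcal Q$. By Theorem 15 it suffices to translate every such sentence into $\mathrm{NF}(2,2K)$.

Suppose first that at least two universal quantifiers precede the last existential quantifier of $\phi$. Then fewer than $K$ universal quantifiers precede it, and fewer than $K$ follow it. So $\phi$ can serve as $\psi_1$ in Definition 3.

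Otherwise, after adding a dummy quantifier if necessary, $\phi$ has the form $\exists\vec y\,\forall u\,\exists\vec z\,\forall\vec x\,\theta$. Quantify new unary relations $A_i$ and binary relations $B_i$. Replace $\phi$ by the conjunction of the sentences $\exists y\,A_i(y)$, the sentences $\forall u\exists z\,B_i(u,z)$, and
$$\forall\vec y\,u\,\vec z\,\vec x\,\Big(\bigwedge_iA_i(y_i)\wedge\bigwedge_iB_i(u,z_i)\to\theta\Big).$$
The result is an equivalent sentence of $\mathrm{NF}(2,1)$. ∎

## Conclusion

For universal dependence logic, strict NP and ESO with arity-bounded negation, the arity hierarchy on ordered models continues past the arity of the signature. Universal independence logic likewise fails to capture NP at that arity. The proof is indirect and does not single out a natural separating property.

Two questions remain open. The first is whether the levels above $r+1$ are distinct. There the witnesses are polynomially longer than the input, and the number of edges given by Lemma 9 is no longer bounded independently of the rank.

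The second is Fagin's problem for unrestricted first-order parts, and with it the fixed-signature hierarchy of the full fragments $\mathrm{FO}(\perp_{\rm c})(k\text{-ind})$. By Theorem 19, the smallest open cases for binary relations on graphs are the prefixes $\forall^*\exists$ and $\forall\forall\exists\forall^*$.
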